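\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Back Reaction and Equilibrium Horizons in Superfluid $^3$He-A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fermions of a $^3$He-A film move in an effective metric, which they themselves determine through the gap equation. We solve this back-reaction problem, in the weak-coupling quasiclassical theory, for the family of planar metrics that contains the black hole of a moving domain wall. The induced free energy is found to all orders in gradients, at any temperature and velocity. It is fixed by the energy of the flat vacuum alone. Under explicit conditions this gives a positive energy theorem and the uniqueness of the black hole, whose Hawking temperature is $m(c^2-v^2)/2\pi$. The wall tension at $T=0$ is obtained in closed form; in ordinary $^3$He-A it becomes negative at $v=0.765\,c$, before the flow reaches the ``speed of light''. Contrary to expectation, a horizon is compatible with thermodynamic equilibrium. In the polar-distorted A phase superluminal flow can be stable at $T>0$, although it is unstable at $T=0$ for every distortion.
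\end{abstract}

\section{Introduction}

The quantum fields that live near a horizon are also a source of the metric, and one cannot say whether the horizon survives until their back reaction is known. In gravity this requires the physics of the Planck scale. In a fermionic superfluid that physics is the BCS theory, and the gap equation takes the place of the Einstein equations. The problem is then well posed.

A simple black hole of this kind was proposed by Volovik \cite{V98} and by Jacobson and Volovik \cite{JV}. In a domain wall in a $^3$He-A film the ``speed of light'' across the wall changes sign, $c^x=c\tanh(x/d)$. A wall moving with velocity $v<c$ carries a black and a white horizon, with Hawking temperature $T_H=(c/2\pi d)(1-v^2/c^2)$ (we put $\hbar=k_B=1$). The profile was an ansatz, with $d$ known only in order of magnitude, and it remained so in Ref.~\cite{JK}. Ref.~\cite{V98} also argued that a horizon excludes thermodynamic equilibrium, and asked whether the friction of the wall disappears at $T=T_H$.

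The argument against equilibrium was supported by Kopnin and Volovik \cite{KV}, who found that at $T=0$ the polar state collapses when the flow reaches the speed of light. Thermal states with horizons were later constructed in local equilibrium \cite{FV}. Stable flow above the Landau velocity has been observed in the polar phase \cite{Autti}, but there the speed of light along the flow is zero, so that no horizon appears. Equilibrium horizons have been discussed for Weyl semimetals \cite{Lifshitz}, where the metric is imposed by the crystal.

More is known about a wall at rest. Its bound states were studied in Ref.~\cite{Ho}. The tanh profile with $d=v_F/\Delta$ is a known solution of the quasiclassical equations at a specular surface, which is one half of a wall \cite{HN,TM}. The free energy of a texture was expressed through its scattering matrix, and evaluated for sharp walls, in Ref.~\cite{PS}. Our method is the one that Dashen, Hasslacher and Neveu applied to the Gross--Neveu model \cite{DHN}. The kink of that model remains self-consistent at nonzero temperature and chemical potential, and the vanishing of its energy marks a phase boundary \cite{Thies}.

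Here we use the fact that all the quasiparticle trajectories in a moving texture share one scattering problem. We show that their sum can be carried out, with its sign under control, for an arbitrary profile. This gives the induced action, Eq.~(\ref{main}), the uniqueness of the moving black hole, and its tension, Eq.~(\ref{sigma}). We then show that the vacuum behind a horizon can be stable.

\section{Induced Action for a Planar Metric}

\subsection{Fermions in the film}

We consider a weakly coupled Fermi gas with mass $m$ and density $n=p_F^3/3\pi^2$, and keep the spin structure of the pairs fixed. As in Ref.~\cite{V98}, the film suppresses the $p_z$ component of the order parameter, and $p_z$ is treated as continuous. The gap function is $c^x(x)p_x+ic_yp_y$. The heat bath is at rest with respect to the texture, and the superfluid flows with velocity $-v$ along $x$. Near the nodes the fermions see the interval
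\begin{equation}
ds^2=-dt^2+\frac{(dx+v\,dt)^2}{c^x(x)^2}+\frac{dy^2}{c_y^2}+\frac{dz^2}{v_F^2}.
\label{metric}
\end{equation}
We keep $c_y$ and $v$ constant. The function $c^x(x)$ is any smooth real function that approaches $c$ or $-c$ at each infinity, exponentially and together with its derivatives. The remaining components of the order parameter are released in Secs.~\ref{other} and \ref{behind}.

The pairing interaction contributes the energy density $\lambda(c^x)^2+\lambda_yc_y^2$. Ordinary $^3$He-A has $\lambda=\lambda_y$. For $\lambda>\lambda_y$ one has $c<c_y$, which is the polar-distorted A phase. This phase is observed in nematic aerogel \cite{Dmitriev}, though we do not include the scattering by aerogel. Unequal couplings also arise in clean $p$-wave gases \cite{Feshbach}.

Label a channel by $(p_y,p_z)$, and put
\[
p_\perp=(p_F^2-p_z^2)^{1/2},\qquad p_x=(p_\perp^2-p_y^2)^{1/2}>0,\qquad \zeta=mx .
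\]
Trajectories with $p_x<0$ are the particle-hole images of these. In the quasiclassical (Andreev) approximation the kinetic term, the pairing term $c^xp_x$ and the Doppler shift are all proportional to $p_x$. In the Nambu basis where the term $c_yp_y$ is diagonal, the Hamiltonian is
\begin{equation}
H=p_x(h-v),\qquad
h=\begin{pmatrix} b&\partial_\zeta+c^x\\ -\partial_\zeta+c^x&-b\end{pmatrix},
\qquad b=\frac{c_yp_y}{p_x}.
\label{H}
\end{equation}
The approximation fails only for $p_x\lesssim mc,\,mv$. This is a negligible fraction of the channels, of order $(c^2+v^2)/v_F^2$. The square of $h$ is diagonal:
\begin{equation}
h^2={\rm diag}(L_+,L_-)+b^2,\qquad
L_\pm=-\partial_\zeta^2+c^2+U_\pm,\qquad
U_\pm=(c^x)^2-c^2\pm\partial_\zeta c^x .
\end{equation}
The operators $L_\pm$ are nonnegative, and they are the same for all channels.

Let $\omega$ run over the fermionic Matsubara frequencies, and introduce
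\begin{equation}
\nu=\frac{\omega}{p_x}-iv,\quad z^2=\nu^2+b^2,\quad K=\sqrt{z^2+c^2},\quad
\langle f\rangle=T\sum_\omega\int\frac{dp_y\,dp_z}{(2\pi)^2}\,{\rm Re}\,f .
\end{equation}
Since $z^2$ never lies on the negative real axis, we can take ${\rm Re}\,K>0$. The BCS cutoff on $\omega$ will drop out, and $T=0$ is understood as a limit.

For two spin components the fermions contribute $-2\langle{\rm Tr}\ln(i\nu-h)\rangle$ to the free energy per unit area. Since $h(-b)$ is unitarily equivalent to $-h(b)$, we can combine the channels $\pm p_y$. The free energy, measured from that of the uniform state, is then
\begin{equation}
F=\lambda\int dx\,[(c^x)^2-c^2]-\sum_\pm\langle\ln D_\pm\rangle,\qquad
D_\pm=\frac{\det(-\partial_\zeta^2+U_\pm+K^2)}{\det(-\partial_\zeta^2+K^2)} .
\label{F}
\end{equation}

Let $V(X)$ be the free energy density of the flat vacuum with $(c^x)^2=X$, at given $T$, $v$ and $c_y$. Eq.~(\ref{F}) gives
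\begin{equation}
V'(X)=\lambda-m\langle(z^2+X)^{-1/2}\rangle,\qquad
V''(X)=\frac m2\langle(z^2+X)^{-3/2}\rangle .
\label{V}
\end{equation}
The asymptotic speed of light $c=c(T,v)$ solves $V'(c^2)=0$. This is the equilibrium condition that removes the cosmological term in Ref.~\cite{V98}.

\subsection{Free energy in terms of scattering data}

Let $-\kappa_j^2$ be the bound-state energies of the two potentials $U_\pm$. Since $L_\pm\ge0$, they satisfy $0<\kappa_j\le c$. Let $r_\pm(k)$ be the reflection amplitudes, and put $\rho_\pm=-\frac12\ln(1-|r_\pm|^2)\ge0$. Then, {\em for every profile},
\begin{equation}
F=\sum_jw(\kappa_j)+\sum_\pm\int_{-\infty}^\infty dk\,\rho_\pm(k)W(k),
\label{main}
\end{equation}
where the sum over $j$ includes both potentials, and
\begin{align}
w(\kappa)&=-\frac2m\int_0^\kappa dy\,V'(c^2-\kappa^2+y^2)
=\frac4m\int_0^\kappa dy\,y\sqrt{\kappa^2-y^2}\;V''(c^2-y^2),\label{w}\\
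W(k)&=\frac{2k^2}{\pi m}\int_0^1dt\,V''\big(c^2+k^2(1-t^2)\big).\label{W}
\end{align}
Thus the ``gravitational'' action contains no information beyond the energy of flat space.

To derive this we use two standard results for a smooth, rapidly decaying potential $U$. The determinant $D$ is the inverse transmission amplitude at $k=iK$ \cite{JP}. This amplitude obeys the dispersion relation and the trace formula \cite{ZF}
\begin{align}
\ln D&=-2\sum_j{\rm artanh}\frac{\kappa_j}{K}+\frac K\pi\int\frac{\rho\,dk}{K^2+k^2},\\
\int U\,d\zeta&=-4\sum_j\kappa_j+\frac2\pi\int\rho\,dk .
\end{align}
The equilibrium condition gives $\lambda=m\langle1/K\rangle$, and $(c^x)^2-c^2=(U_++U_-)/2$. Hence
\[
F=\sum_\pm\Big\langle\frac1{2K}\int U_\pm\,d\zeta-\ln D_\pm\Big\rangle .
\]
This has the form (\ref{main}), with
\begin{equation}
w=2\Big\langle{\rm artanh}\frac\kappa K-\frac\kappa K\Big\rangle,\qquad
W=\frac1\pi\Big\langle\frac{k^2}{K(K^2+k^2)}\Big\rangle .
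\end{equation}
We now insert the identities
\[
{\rm artanh}\frac\kappa K=\int_0^\kappa\frac{dy}{\sqrt{K^2-\kappa^2+y^2}},\qquad
\frac1{K(K^2+k^2)}=\int_0^1\frac{dt}{[K^2+k^2(1-t^2)]^{3/2}} ,
\]
which are elementary for $z^2>0$ and extend to complex $z^2$ by analyticity. Comparison with Eq.~(\ref{V}) gives Eq.~(\ref{W}) and the first form of Eq.~(\ref{w}). The second form follows by integrating $V''$ from the point $c^2$, where $V'=0$.

The sums and integrals may be interchanged, because $|z^2+X|\ge\omega^2/p_x^2$ for $X\ge0$, and $\int k^2\rho\,dk$ is finite.

\section{Energy of the Flat Vacuum}

The Doppler shift makes $z^2$ complex, so the sign of $V''$ is not evident. We need it in three regimes.

\subsection{Slow flow}\label{slow}

Each term of $V''$ is nonnegative if $|\arg(z^2+X)|\le\pi/3$. For $p_Fv\le\pi T/\sqrt3$ one has $|\arg\nu^2|\le\pi/3$, and adding $b^2+X\ge0$ only reduces the argument. In this case $V''>0$ for all $X\ge0$ and all $c_y$.

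For $X>v^2$ one has $|\tan\arg(z^2+X)|\le v/\sqrt{X-v^2}$, with a positive real part. So $V''>0$ also whenever $X\ge4v^2/3$, at any temperature.

\subsection{Strong polar distortion}\label{strong}

Let $c_y$ grow at fixed $T>0$, $v$ and $X$. The integral for $V''$ is then concentrated at small $p_y$, where $p_x=p_\perp$. Using $\int db\,(b^2+A)^{-3/2}=2/A$ we find
\begin{equation}
V''(X)=\frac m{4\pi^2c_y}\int dp_z\,p_\perp^3\,\chi(p_\perp\sqrt X),
\label{soft}
\end{equation}
where
\begin{equation}
\chi(E)=T\sum_\omega\frac1{(\omega-ivp_\perp)^2+E^2}
=\frac{\sinh(E/T)}{2E\,[\cosh(E/T)+\cosh(vp_\perp/T)]}>0 .
\end{equation}
The limit of $c_yV''$ is uniform on $0\le X\le4v^2/3$, and larger $X$ are covered by Sec.~\ref{slow}. So {\em for any $T>0$ and any $v$, $V''$ is positive for all $X\ge0$ if $c_y$ is large enough.}

The same integration in $V'$ gives ${\rm const}-\ln(\nu^2+X)$ in place of $2/A$. After the sum over $\omega$ the equilibrium condition becomes
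\begin{equation}
T\int dp_z\,p_\perp\ln\Big[2\cosh\frac{p_\perp c}T+2\cosh\frac{p_\perp v}T\Big]=\frac43p_F^3c_0,
\label{gap}
\end{equation}
where $c_0$ is the value of $c$ at $T=v=0$. Each $p_z$ contributes as a $2+1$ dimensional Gross--Neveu model \cite{GN3,Buballa}, with the Doppler shift as the chemical potential.

\subsection{Zero temperature}

Put $p_y=p_\perp\sin\theta$ and $E^2=X+c_y^2\tan^2\theta$. The frequency integral gives
\[
V'={\rm const}+\frac{mn}\pi\int_{-\pi/2}^{\pi/2}d\theta\,\cos^2\theta\times
\begin{cases}\ln E,&E>v,\\ \ln(v+\sqrt{v^2-E^2}),&E<v.\end{cases}
\]
For $X>v^2$ we differentiate with respect to $X$, and for $X<v^2$ with respect to $v$. The integrals are then elementary. With $R=(v^2+c_y^2-X)^{1/2}$ they give, respectively,
\begin{equation}
V''=\frac{mn(\sqrt X+2c_y)}{4\sqrt X(\sqrt X+c_y)^2},\qquad
\frac{\partial V'}{\partial v}=\frac{mn}2\Big(\frac1R+\frac{c_y^2}{R^3}\Big).
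\label{derivs}
\end{equation}
Integrating, and using continuity at $X=v^2$, we obtain
\begin{equation}
V'={\rm const}+\frac{mn}2\times
\begin{cases}
\ln(\sqrt X+c_y)-\dfrac{c_y}{\sqrt X+c_y},&X>v^2,\\[3mm]
\ln(v+R)-\dfrac{c_y^2}{R(v+R)},&X<v^2 .
\end{cases}
\label{V0}
\end{equation}
The lower expression increases with $R$, while $R$ decreases with $X$. Thus $V''>0$ for $X>v^2$, and $V''<0$ for $X<v^2$. The subluminal values of $c$ and $c_y$ do not depend on $v$.

\section{Black Hole in the Moving Wall}

\subsection{Positive energy and uniqueness}

Suppose that $w(\kappa)>0$ for $0<\kappa\le c$, and $W(k)>0$ for $k\ne0$. Then the metrics (\ref{metric}) have two properties.

(1) {\em The free energy is nonnegative, and it vanishes only for the flat vacuum.}

(2) {\em If $c^x$ goes from $-c$ to $c$, then $F\ge\sigma$, where}
\begin{equation}
\sigma=w(c)=-\frac2m\int_0^cdy\,V'(y^2).
\label{tension}
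\end{equation}
{\em Equality holds only for}
\begin{equation}
c^x=c\tanh\frac{x-x_0}d,\qquad d=\frac1{mc}.
\label{kink}
\end{equation}

Indeed, all terms in Eq.~(\ref{main}) are nonnegative. A potential without bound states and without reflection is zero, by the uniqueness theorem of inverse scattering. So $F=0$ requires $U_+=U_-=0$, and $c^x$ is constant.

For a wall, $L_-$ has the normalizable zero mode $\exp(-\int c^xd\zeta)$. It has $\kappa=c$ and contributes $\sigma$. Equality requires that $U_+$ contribute nothing, that is, $\partial_\zeta c^x=c^2-(c^x)^2$. The only solution of this equation with the required limits is Eq.~(\ref{kink}). Conversely, for this solution $U_-=-2c^2{\rm sech}^2[c(\zeta-\zeta_0)]$ is reflectionless and has a single bound state, so that $F=\sigma$.

The weights are positive if $V''>0$ for all $X$. By Secs.~\ref{slow} and \ref{strong} this holds for $p_Fv\le\pi T/\sqrt3$ at any distortion, and for all $T>0$ and $v$ at strong distortion. The exact condition at $T=0$ is given in Sec.~\ref{zero}.

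\subsection{Hawking temperature and friction}

For $v<c$ the wall (\ref{kink}) has horizons at $c^x=\pm v$. Their temperature is
\begin{equation}
T_H=\frac1{2\pi}\frac{dc^x}{dx}\Big|_{c^x=v}=\frac m{2\pi}\,\big[c(T,v)^2-v^2\big].
\label{TH}
\end{equation}
No free length remains. The relativistic description of the Hawking quanta requires $d\gg1/mc$ \cite{JV}. Eq.~(\ref{kink}) shows that a free wall cannot be brought into this regime by changing the temperature, the velocity or the distortion.

The free energy of the wall is finite. The divergence of the pressure at the horizon, found in Ref.~\cite{V98}, belongs to the relativistic approximation and does not prevent equilibrium.

The profile is self-consistent out of equilibrium as well. Since $U_+=0$, the scattering states of $h$ with eigenvalue $E$ are
\begin{equation}
\psi=e^{ik\zeta}\Big(1,\ \frac{c^x-ik}{E+b}\Big),\qquad E^2=k^2+c^2+b^2 .
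\end{equation}
Each contributes $2\,{\rm Re}\,\psi_1^*\psi_2=2c^x/(E+b)$ to the gap equation for $c^x$. The zero mode has $\psi_1=0$ and contributes nothing. So for any occupation numbers the gap equation is $c^x(x)$ times a constant, and the bulk equation makes this constant vanish.

These states cross the wall without reflection and without change of momentum. In the collisionless quasiclassical limit they produce no friction at any temperature, and the point $T=T_H$ is not distinguished. We do not treat relaxation of the bound states, or transient emission in the channels $p_x\lesssim mc$. Both are absent in equilibrium.

\subsection{Tension and entropy at low temperature}\label{zero}

At $T=0$ and $v<c$ the tension of the wall is
\begin{equation}
\sigma=n\left[\frac{c^2}{c+c_y}-v\arctan\frac v{c_y}\right].
\label{sigma}
\end{equation}
For $v=0$, integration by parts in Eq.~(\ref{tension}) gives
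\[
\sigma=n\int_0^cdy\,\Big[1-\frac{c_y^2}{(y+c_y)^2}\Big],
\]
which is the first term. Only $y<v$ contributes to the dependence on $v$, and Eq.~(\ref{derivs}) gives
\[
\frac{\partial\sigma}{\partial v}=-n\int_0^vdy\Big(\frac1R+\frac{c_y^2}{R^3}\Big)_{X=y^2}
=-n\Big[\arctan\frac v{c_y}+\frac{vc_y}{v^2+c_y^2}\Big],
\]
which is the derivative of the second term.

The tension decreases with $v$ and vanishes at some $v_*$. One has $v_*<c$, because $\arctan t>t/(1+t)$ for $t>0$. In ordinary $^3$He-A, where $c_y=c$, the condition is $(v_*/c)\arctan(v_*/c)=1/2$, or
\begin{equation}
v_*\approx0.765\,c .
\end{equation}

{\em Properties (1) and (2) hold for all $v<v_*$, and this bound is sharp.} The weight $W$ is positive, since it involves only $X\ge c^2>v^2$. In Eq.~(\ref{w}) the function $V''(c^2-y^2)$ changes sign once, from plus to minus, at $y_0=\sqrt{c^2-v^2}$. So $w>0$ for $\kappa\le y_0$.

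For larger $\kappa$, the integrand of $w(\kappa)$ is that of $w(c)$ multiplied by
\[
g(y)=\Big[\frac{\max(\kappa^2-y^2,0)}{c^2-y^2}\Big]^{1/2},
\]
which does not increase with $y$. Hence $w(\kappa)\ge g(y_0)\,\sigma>0$.

For $v>v_*$, on the other hand, two distant walls have negative energy. This is a statement about a trial state, so it remains true when the other components are released. At a given superflow the uniform vacuum is then at best metastable against the creation of walls carrying horizons. This happens below the collapse velocity $c$ of Ref.~\cite{KV}. (Current-induced walls of a different kind, parallel to the flow in a strip, were found numerically in Ref.~\cite{Jonckheere}.)

The entropy at low $T$ comes from the zero modes, whose energy is $-c_yp_y-vp_x$. For each $p_z$ and each spin this branch crosses zero once, with a slope of magnitude $c_y+v^2/c_y$. The continuum is populated only near the nodes and contributes at order $T^3$. So the entropy per unit area is
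\begin{equation}
S=\frac{p_Fc_y\,T}{3(c_y^2+v^2)} .
\end{equation}
For a slow wall with $c_y=c$, at $T=T_H$, this is $p_F/6\pi d$. It amounts to $1/6\pi$ per ``Planck area'' $d/p_F$, in line with the estimate of Refs.~\cite{V98,JV}. However, no entropy remains at $T=0$.

\subsection{Other components of the order parameter}\label{other}

For $c\sim c_y$ our wall is exact within the family (\ref{metric}), and it is a variational solution of the complete problem. It becomes asymptotically exact for the complete planar problem when
\[
\epsilon=\max(c,\,v,\,T/p_F)/c_y\to0
\]
at fixed nonzero ratios of $c$, $v$ and $T/p_F$.

A general planar order parameter differs from ours by three real functions. These are the variation $\delta c_y$, the imaginary part $s$ of $c^x$, and an additional superflow $u$, which is the gradient of the common phase. They add $u\pm(s+b\,\delta c_y/c_y)$ to the two diagonal elements of $h$.

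On the scale $d\gg1/mc_y$, and to leading order in $\epsilon$, their energy density is that in the polar phase:
\begin{equation}
\frac{mn}2\,(u^2+\delta c_y^2+s^2).
\label{stiff}
\end{equation}
The first term is the kinetic energy at fixed current. The second follows from the BCS energy $\frac12mn\,c_y^2[\ln(c_y/c_{y0})-\frac12]$. The field $s$ rotates the polar axis and costs $(\lambda-\lambda_y)s^2$, and the two gap equations at $c=0$ give
\[
\lambda-\lambda_y=-\frac{mn}\pi\int_{-\pi/2}^{\pi/2}d\theta\,\cos2\theta\,\ln|\sin\theta|=\frac{mn}2 .
\]

The sources of these fields can be found exactly. For the wall centered at $x=0$, the resolvent of $L_++z^2$ at coincident points is $1/2K$. That of $L_-+z^2$ exceeds it by $c^2{\rm sech}^2(x/d)/2Kz^2$. Thus only the lower diagonal element of $(i\nu-h)^{-1}$ differs from its bulk value, by $c^2{\rm sech}^2(x/d)/[2K(b+i\nu)]$. This gives
\begin{equation}
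\delta F=mc^2\int dx\,{\rm sech}^2\frac xd\;\big[(u-s)I_1-\delta c_y\,I_2\big],
\end{equation}
where
\[
I_1=\Big\langle\frac{-i\nu}{Kz^2}\Big\rangle,\qquad I_2=\frac1{c_y}\Big\langle\frac{b^2}{Kz^2}\Big\rangle .
\]
The integral $I_1$ converges in the region $|p_y|\lesssim\epsilon p_F$ and is of order $n/c_y$. In $I_2$ the whole Fermi surface contributes, and $I_2\to n/2c_y$. Minimizing together with Eq.~(\ref{stiff}) we obtain
\begin{equation}
\delta c_y=\frac{c^2}{2c_y}\,{\rm sech}^2\frac xd,\qquad s=-u=\frac{c^2I_1}n\,{\rm sech}^2\frac xd .
\end{equation}
All three fields are $O(\epsilon c)$.

The stiffness of $c^x$ is of order $\epsilon mn$, by Eq.~(\ref{soft}), and so is its bilinear coupling to these fields. This stiffness has no zero direction except translation. Indeed, to first order $2ik\,r_+(k)$ is the Fourier component at $2k$ of $(\partial_\zeta+2c^x)\delta c^x$. The second variation of Eq.~(\ref{main}) therefore vanishes only for $\delta c^x\propto{\rm sech}^2(x/d)$. Consequently the correction to $c^x$ is $O(\epsilon c)$, and the relative corrections to $d$, $T_H$ and $\sigma$ are $O(\epsilon)$.

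\section{Vacuum behind the Horizon}\label{behind}

The interior of the wall is microscopic. A macroscopic black hole needs a uniform state with $0<c<v$ that is stable.

\subsection{Instability at zero temperature}

At $T=0$ there is no such state. By Eq.~(\ref{V0}), a solution with $0<c<v$ has $\partial^2V/\partial(c^x)^2=4c^2V''<0$. This extends the result of Ref.~\cite{KV} from the polar state to the A phase with any distortion. One unstable direction is enough, so the other components cannot help.

\subsection{Stable horizon at low temperature}

At strong distortion any $T>0$ removes this instability. Eq.~(\ref{gap}) has a solution for $T<T_0=4p_Fc_0/(3\pi\ln2)$. Its left side increases with $c$ and with $v$, and is symmetric in them. So $c(v)$ falls continuously from $c(0)$ to zero, which it reaches at $v=c(0)$. It crosses the line $c=v$ with slope exactly $-1$. Beyond this crossing the flow is superluminal, and the metric is still nondegenerate.

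By property (1), this state has the lowest free energy among all the profiles $c^x(x)$ considered above. It is also stable against small perturbations $\delta c^x$ with any wave vector ${\bf q}$ in the plane of the film. Each $p_z$ carries an isotropic Dirac fermion with mass $cp_\perp$. Its contribution to the second variation, after use of the gap equation, is a positive multiple of
\[
(Q^2+4c^2p_\perp^2)\int_0^1dt\;\chi\Big(\sqrt{c^2p_\perp^2+t(1-t)Q^2}\Big)>0,
\qquad Q^2=\frac{p_\perp^2q_x^2}{m^2}+c_y^2q_y^2,
\]
as in the Gross--Neveu model \cite{Buballa}. The other components have the stiffness (\ref{stiff}) and give relative corrections of order $\epsilon$.

Now let the film flow through a channel whose width changes slowly on the scale $d$. The state is locally uniform, and $v(x)$ can pass smoothly through the point $c=v$. This point is a horizon in an equilibrium, nondissipative flow. Since $dc/dv=-1$ there,
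\begin{equation}
T_H=\frac1{2\pi}\Big|\frac{d(v-c)}{dx}\Big|=\frac1\pi\Big|\frac{dv}{dx}\Big| .
\end{equation}
The back reaction doubles the surface gravity, at every $0<T<T_0$. There is no Hawking flux, because the negative levels behind the horizon already have their equilibrium occupation, as in a semimetal \cite{Lifshitz}.

\subsection{Stable horizon near $T_c$}

Near $T_c$ a weak anisotropy of the coupling is enough. Stability can then be proved for all in-plane components and all wave vectors, without expansion in $\epsilon$.

Write $\Delta=\eta_x\cos\theta+\eta_y\sin\theta$, and measure lengths in units of $1/2m$. Let a bar denote the average over $\theta$, and put $\partial=\cos\theta\,\partial_x+\sin\theta\,\partial_y$. Up to a positive factor, the weak-coupling Ginzburg--Landau energy density is
\begin{equation}
-\tfrac12t_x|\eta_x|^2-\tfrac12t_y|\eta_y|^2+\tfrac12\overline{|\Delta|^4}
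+2\,\overline{|(v\cos\theta-i\partial)\Delta|^2}.
\end{equation}
For $\eta_x=c$, $\eta_y=ic_y$ the equilibrium equations are
\[
3c^2+c_y^2=4t_x-6v^2,\qquad c^2+3c_y^2=4t_y-2v^2 .
\]
So $c_y$ does not depend on $v$, and $c^2=c(0)^2-2v^2$. {\em This state is linearly stable whenever $c>0$ and $c_y>6v$.}

To see this, write the perturbation as $\delta\Delta=A+iB+i(c/c_y)\varphi\cos\theta$, where
\[
A=\alpha\cos\theta-\varphi\sin\theta,\qquad B=\beta\cos\theta+\gamma\sin\theta,
\]
and $\alpha,\beta,\gamma,\varphi$ are real functions of $x$ and $y$. We omit total derivatives and the nonnegative gradient energy of ${\rm Im}\,\delta\Delta$. The second-order energy is then
\begin{equation}
\tfrac14\big(3c^2\alpha^2+3c_y^2\gamma^2+2cc_y\alpha\gamma+c_y^2\beta^2\big)
+2\,\overline{(\partial A)^2}-8v\,\overline{B\cos\theta\,\partial A}
+\frac{3vc}{c_y}\,\alpha\,\partial_x\varphi .
\end{equation}
One half of the gradient term controls the coupling to $B$:
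\[
\overline{(\partial A)^2}-8v\,\overline{B\cos\theta\,\partial A}
\ge-16v^2\,\overline{B^2\cos^2\theta}=-2v^2(3\beta^2+\gamma^2).
\]
The other half is, up to a total derivative,
\[
\tfrac18\big[|\nabla\alpha|^2+|\nabla\varphi|^2+2(\partial_x\alpha-\partial_y\varphi)^2\big]\ge\tfrac18(\partial_x\varphi)^2 .
\]
Together with the last term of the energy it gives at least $-18v^2c^2\alpha^2/c_y^2$. Since $2cc_y\alpha\gamma\ge-c^2\alpha^2-c_y^2\gamma^2$, the energy is bounded below by the integral of
\[
c^2\alpha^2\Big(\frac12-\frac{18v^2}{c_y^2}\Big)+\beta^2\Big(\frac{c_y^2}4-6v^2\Big)+\gamma^2\Big(\frac{c_y^2}2-2v^2\Big).
\]
All three coefficients are positive for $c_y>6v$. If $\alpha=\beta=\gamma=0$, only the gradient energy of $\varphi$ remains, and it vanishes only for a constant change of phase.

The flow is superluminal for $c(0)^2/3<v^2<c(0)^2/2$. This whole interval is stable if $c_y^2>18\,c(0)^2$. That is always the case close enough to the transition into the polar phase, where $c(0)\to0$. Here $dc/dv=-2$ at the horizon, so the back reaction triples the surface gravity.

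\section{Conclusion}

For the planar metrics of a $^3$He-A film the back reaction can be taken into account completely. The energy of the flat vacuum determines the whole induced action. Where this action is positive, the lowest state with a singularity is a unique black and white hole pair. Its size is necessarily of the Planck scale, and its temperature and tension follow from the bulk parameters.

The vacuum does resist macroscopic horizons at $T=0$, but this is not a general law. At nonzero temperature a polar-distorted vacuum can support a horizon in equilibrium, and it responds by increasing the surface gravity.

Our results are those of mean-field theory, without Fermi-liquid corrections or impurities. The stability of the wall was examined for planar deformations only. The unrestricted wall in undistorted $^3$He-A remains unsolved, and Eq.~(\ref{sigma}) is an upper bound on its least tension. The smooth horizons of Sec.~\ref{behind} have $T_H\ll mc^2$, so they offer a stable background on which the Hawking process could be studied away from equilibrium.

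\begin{thebibliography}{99}
\bibitem{V98} G.E. Volovik, Induced gravity in superfluid $^3$He, J. Low Temp. Phys. {\bf 113}, 667 (1998).
\bibitem{JV} T.A. Jacobson and G.E. Volovik, Pis'ma ZhETF {\bf 68}, 833 (1998); gr-qc/9811014.
\bibitem{JK} T. Jacobson and T. Koike, in {\em Artificial Black Holes} (World Scientific, 2002); cond-mat/0205174.
\bibitem{KV} N.B. Kopnin and G.E. Volovik, Pis'ma ZhETF {\bf 67}, 124 (1998); cond-mat/9712187.
\bibitem{FV} U.R. Fischer and G.E. Volovik, gr-qc/0003017.
\bibitem{Autti} S. Autti {\em et al.}, Phys. Rev. Research {\bf 2}, 033013 (2020); arXiv:2002.11492.
\bibitem{Lifshitz} G.E. Volovik, Topological Lifshitz transitions, arXiv:1606.08318.
\bibitem{Ho} T.L. Ho, J.R. Fulco, J.R. Schrieffer and F. Wilczek, Phys. Rev. Lett. {\bf 52}, 1524 (1984).
\bibitem{HN} J. Hara and K. Nagai, Prog. Theor. Phys. {\bf 76}, 1237 (1986).
\bibitem{TM} Y. Tsutsumi and K. Machida, J. Phys. Soc. Jpn. {\bf 81}, 074607 (2012); T. Mizushima, Y. Tsutsumi, M. Sato and K. Machida, arXiv:1409.6094, and references therein.
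\bibitem{PS} M.A. Przedborski and K.V. Samokhin, arXiv:1302.5636.
\bibitem{DHN} R.F. Dashen, B. Hasslacher and A. Neveu, Phys. Rev. D {\bf 12}, 2443 (1975).
\bibitem{Thies} M. Thies, arXiv:2408.09803.
\bibitem{Dmitriev} V.V. Dmitriev, A.A. Senin, A.A. Soldatov and A.N. Yudin, Phys. Rev. Lett. {\bf 115}, 165304 (2015). For the effective metric of this phase see J. Nissinen and G.E. Volovik, arXiv:1710.07616.
\bibitem{Feshbach} V. Gurarie, L. Radzihovsky and A.V. Andreev, Phys. Rev. Lett. {\bf 94}, 230403 (2005); C.-H. Cheng and S.-K. Yip, Phys. Rev. Lett. {\bf 95}, 070404 (2005).
\bibitem{JP} R. Jost and A. Pais, Phys. Rev. {\bf 82}, 840 (1951).
\bibitem{ZF} V.E. Zakharov and L.D. Faddeev, Funct. Anal. Appl. {\bf 5}, 280 (1971).
\bibitem{GN3} B. Rosenstein, B.J. Warr and S.H. Park, Phys. Rev. D {\bf 39}, 3088 (1989).
\bibitem{Buballa} M. Buballa, L. Kurth, M. Wagner and M. Winstel, Phys. Rev. D {\bf 103}, 034503 (2021); arXiv:2012.09588.
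\bibitem{Jonckheere} T. Jonckheere and T. Kato, arXiv:1711.01549.
\end{thebibliography}

\end{document}
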